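\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{cite}
\def\eq#1{Eq.~(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\D}{\partial}
\newcommand{\T}{{\cal T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{\Large\bf Lipatov's effective action from Euclidean to Minkowski space:\\ exact continuation and high energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lipatov's effective action in Euclidean space is defined on a lattice, and its continuation to Minkowski space is proved for arbitrary Reggeon fields, coupling and volume. For colorless correlators the continuation is extended to infinitely long lines. If the Euclidean limits exist at real angles, the correlator is holomorphic in the angle and its boundary value is the Minkowski amplitude; no analyticity is assumed. With elastic unitarity, it obeys a sharp bound which is uniform in energy and fixed by the static potential. A positive dispersion relation and an energy averaged Froissart bound follow.
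\end{abstract}

\section{Introduction}

Lipatov's effective action, \cite{Lip,Rev}, describes QCD at high energy in terms of reggeized gluons. The Reggeon fields $A_\pm$ couple to Wilson lines of the gluon field $v$, and the integral over $v$ defines a Regge field theory:
\beq\label{Mink}
e^{i\Gamma[A]}=\int Dv\,\exp\Big(iS_{YM}-\frac{i}{C(R)}\int d^4x\,\tr\big[\T_+\D_\bot^2A_-+\T_-\D_\bot^2A_+-2A_+\D_\bot^2A_-\big]\Big).
\eeq
Here $\tr T^aT^b=C(R)\delta^{ab}$, the field $v$ is anti-Hermitian, and
\beq\label{Ops}
\T_\pm=\frac1g\,\D_\pm O_\pm\,,\qquad O_\pm=P\exp\Big(g\int_{-\infty}^{x^\pm}dx'^{\pm}\,v_\pm\Big),\qquad \D_-A_+=\D_+A_-=0\,.
\eeq
Bondarenko, \cite{Bond}, obtained the Euclidean version
\beq\label{Eucl}
Z[A;\theta]=\Big\langle\exp\Big(\frac{1}{C(R)}\int d^4x\,\tr\big[\T_+\D_\bot^2A_-+\T_-\D_\bot^2A_+-2A_+\D_\bot^2A_-\big]\Big)\Big\rangle_{YM},
\eeq
in which the two families of lines meet at an angle $\theta=2\phi$. He proposed to compute its correlators at real angles, in particular the colorless ones which describe the Pomeron, and to recover the energy dependence from $\theta\to-i\chi$, where $\chi\simeq\ln s$ is the rapidity. The derivation of \eq{Eucl} is formal. It does not show that the functional exists or that the reverse continuation is possible.

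The closest results on these questions concern Wilson loops in Nachtmann's approach, \cite{Nacht}. The continuation in the angle is due to Meggiolaro, \cite{Megg}, and the crossing relation to Giordano and Meggiolaro, \cite{Cross}. For loops of finite length, the same authors found a domain of analyticity by a formal convergence argument supported by a lattice regularization, \cite{GM}. They could not exclude zeros of the normalizing loops, and their removal of the infrared cutoff rests on the expected behavior of the correlator at large \emph{complex} length. A Froissart-like bound was obtained in \cite{GMF} on the assumption that a sum over states can be continued term by term.

We obtain two results. The first is a non-perturbative definition of \eq{Eucl}, with a proof that it continues to the unitary real-time functional for all $A_\pm$. This result needs no assumptions. The second concerns the normalized correlator $S(\theta)$ of two infinitely long color dipoles. We show that it continues to the Minkowski amplitude and that
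\beq\label{Main}
|S(\theta)|\le\exp\Big(-\frac12\re\Big[I\cot\frac\theta2+\bar I\tan\frac\theta2\Big]\Big),\qquad 0<\re\theta<\pi\,.
\eeq
Here $I$ and $\bar I$ are the static dipole-dipole potentials of the direct and crossed channels, integrated over the longitudinal separation. The second result is conditional. The continuation uses the existence of the Euclidean continuum and infinite length limits at \emph{real} angles, assumptions (A1) and (A2) below, and \eq{Main} also uses elastic unitarity, (A3). Nothing is assumed about analyticity or about growth at complex angles or lengths.

In Section 2 we set up the lattice kinematics, and in Section 3 we continue the action. Section 4 treats colorless correlators of finite length. In Section 5 we remove the infrared cutoff and prove \eq{Main}. Section 6 derives the consequences for high energy scattering, and Section 7 concludes.

\section{Lattice kinematics}

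The lines of \cite{Bond} have the directions $n_\pm=(1,\pm\tan\phi)/\sqrt2$ in the $(x^4,x^1)$ plane. We use the variable $u=\cot\phi$. For $\theta=\theta_1-i\chi$ it equals
\beq\label{u}
u=\frac{\sin\theta_1+i\sinh\chi}{\cosh\chi-\cos\theta_1}\,,
\eeq
and it maps the strip $\Sigma=\{0<\re\theta<\pi\}$ conformally onto the half-plane $\Pi=\{\re u>0\}$. The Minkowski point $\theta=-i\chi$ is $u=i/\beta$, where $\beta=\tanh(\chi/2)$ is the velocity of the lines.

We take space to be a finite lattice, with spacing $a$ along $x^1$ and $a_\bot$ in the transverse plane, and keep time continuous. In the gauge $v_4=0$ the $SU(N)$ theory has the Kogut-Susskind Hamiltonian, \cite{KS},
\beq\label{H}
H=\sum_{\rm links}e_l\,{\cal E}_l^2+\sum_{\rm plaquettes}b_p\,(N-\re\tr U_p)-E_{vac}\,,\qquad e_l,\,b_p>0\,.
\eeq
It acts on the space ${\cal H}$ of all square integrable functions of the links, which includes the sectors with external charges. Since $H$ is a Laplacian plus a bounded potential on a compact connected manifold, its ground state $\Omega$ is unique and positive. Gauge transformations commute with $H$ and preserve positivity, so $\Omega$ is gauge invariant. We choose $E_{vac}$ so that $H\Omega=0$. Then $H\ge0$ on the whole of ${\cal H}$.

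The Euclidean average of functions of the links at times $x_0\le\dots\le x_K$ is
\beq\label{FK}
\langle M_K\cdots M_0\rangle=\langle\Omega|\,M_K\,e^{-(x_K-x_{K-1})H}\cdots e^{-(x_1-x_0)H}M_0\,|\Omega\rangle\,.
\eeq
The kernel of $e^{-xH}$ is positive, so this defines a probability measure. It does not depend on $\theta$.

The lattice form of the Euclidean ``light-cone'' coordinates of \cite{Bond} is
\beq\label{grid}
x^4=\tau\,(y^++y^-)\,,\qquad x^1=a\,(y^+-y^-)\,,\qquad \tau=a\,u\,,
\eeq
with integers $|y^\pm|\le n$. A step $y^\pm\to y^\pm+1$ lasts a time $\tau$, and at its midpoint the line crosses one link in the direction $\pm x^1$. The links crossed by a line are therefore the same at all angles, and $\theta$ enters only through $\tau$. The continuation of the slope of a single loop has been used in a thermal setting in \cite{LR}.

Let $W_+(y^-,x_\bot)$ be the ordered product of links from $y^+=-n$ to $y^+=n$, and define $W_-(y^+,x_\bot)$ in the same way.\footnote{These matrices are unitary. We rotate the line parameter together with time, which removes the extra factor $i$ in the Euclidean ordered exponential as written in \cite{Bond}.} We close each line along the boundary of the box, where the gluon field vanishes in Lipatov's formulation. The two ends are joined along the sides of the box to the corners $y^+=y^-=\mp n$, and then transversally to a reference site on the edge of the lattice. The two resulting points are joined by a segment along $x^4$, which is trivial in our gauge. All $W_\pm$ are now loops with a common base point, so a gauge transformation acts on them as one global color rotation.

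\section{Lipatov's action at complex angle}

By \eq{Ops}, the field $A_-$ is constant along the $+$ lines, so the $x^+$ integral of $\T_+$ gives $(W_+-1)/g$. The same holds with $+$ and $-$ exchanged. The Jacobian of the ``light-cone'' coordinates is $\tan\phi$. Absorbing the longitudinal step into $A_\pm$, we obtain the lattice definition of \eq{Eucl}:
\beq\label{Zlat}
Z[A;\theta]=\exp\Big(-2\kappa\sum_{x_\bot}\tr\alpha_+\Delta\alpha_--\sum_k\tr j_k\Big)F[j;\theta]\,,\qquad
F[j;\theta]=\Big\langle\exp\sum_k\tr(j_kW_k)\Big\rangle .
\eeq
Here $\kappa=\tan\phi/C(R)$, $\Delta$ is the transverse lattice Laplacian, and $\alpha_\pm=\sum_{y^\pm}A_\pm$. The index $k$ runs over all lines, and $j_k=(\kappa/g)\Delta A_\mp$ for a line $W_\pm$. The prefactor is explicit, so it is enough to study $F$ for arbitrary complex matrices $j_k$.

On $\mathbb C^N\otimes\mathbb C^N$ we have
\beq
\tr(jW)=\langle\mathbf 1|\,W\otimes1\,|j\rangle\,,\qquad |j\rangle=\sum_{b,c}j_{bc}\,e_b\otimes e_c\,,\qquad|\mathbf 1\rangle=\sum_be_b\otimes e_b\,.
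\eeq
These vectors have the norms $\|j\|=(\tr j^\dagger j)^{1/2}$ and $\sqrt N$. For a product of $r$ traces we take the tensor product of $r$ such spaces. Along every line the links appear in the order of time, and all of them sit at multiples of $\tau/2$. Collecting the links of each time into one matrix $M_p$, we get from \eq{FK}
\beq\label{mono}
\Big\langle\prod_{i=1}^r\tr(j_{k_i}W_{k_i})\Big\rangle=
\big\langle\Omega\otimes\mathbf 1^{\otimes r}\big|\,M_K\,e^{-\tau H/2}M_{K-1}\cdots e^{-\tau H/2}M_0\,\big|\Omega\otimes j_{k_1}\otimes\cdots\otimes j_{k_r}\big\rangle\,.
\eeq
Each $M_p$ is a unitary operator which does not depend on $\theta$. Because $H\ge0$, the operator $e^{-\tau H/2}$ has norm at most one for $\re\tau\ge0$. It is strongly continuous there and holomorphic for $\re\tau>0$. Hence \eq{mono} is holomorphic in $\Sigma$ and bounded by $\prod_i\sqrt N\,\|j_{k_i}\|$. The exponential series for $F$ converges uniformly in $\theta$, and
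\beq\label{Fbound}
|F[j;\theta]|\le\exp\Big(\sqrt N\sum_k\|j_k\|\Big)\,.
\eeq

At $\theta=-i\chi$ we have $e^{-\tau H}=e^{-iHa/\beta}$, the real-time evolution between two steps of a line with velocity $\beta$. Then \eq{mono} is the time-ordered vacuum expectation value of Minkowski lines. Also $\kappa=-i\beta/C(R)$, which reproduces the exponent of \eq{Mink} with the Jacobian $\beta$ of the tilted lines. The light-like limit $\chi\to\infty$ is the point $\tau=ia$, where the functional is continuous. We have proved the following.

\medskip\noindent{\bf Result 1.} {\it For every lattice and every coupling, $Z[A;\theta]$ is entire in $A_\pm$, holomorphic in $\theta\in\Sigma$, and continuous up to the edges of $\Sigma$ away from $\theta=0,\pi$. Its value at $\theta=-i\chi$ is Lipatov's real-time functional on the same lattice. The bound \eq{Fbound} is independent of the rapidity, the coupling, the volume and the lattice spacings.}
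\medskip

Uniform bounds allow limits to be taken at real angles only, through the following fact.

\medskip\noindent(V) If uniformly bounded holomorphic functions on $\Sigma$ or $\Pi$ converge on a real interval, they converge in the whole domain. Their boundary values converge weakly, that is, after integration against any integrable function.
\medskip

The first statement is Vitali's theorem, \cite{Tit}. The second holds because every weak limit point of the boundary values has the same Poisson integral. In particular, any Euclidean limit of $F$ with $\sum_k\|j_k\|$ bounded commutes with the continuation.

\section{The colorless correlators in two channels}

The Pomeron is exchanged between colorless objects. We take two dipoles $D_1$ and $D_2$ at impact parameter $b$, each made of a line and a conjugate line at different transverse sites. They run along
\beq\label{path}
(x^4,x^1)=\sigma\,(t,\pm L)\,,\qquad|\sigma|\le1\,,\qquad t=T\cos\phi\,,\quad L=T\sin\phi\,,
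\eeq
so that their length is $2T$. On the lattice $L=na$ and $t=n\tau$.

Each dipole is closed by caps which occupy $1<|\sigma|<1+\eta$. To define a cap, add a neutral state $|0\rangle$ to the color space of the pair. Let $Q$ map $|0\rangle$ to the normalized state of the pair joined by transverse links. At each step of the cap we insert the unitary matrix $\exp[if(Q+Q^\dagger)]$. The real number $f$ is the same at all steps, and its sum over a cap depends only on $a$. Then $D_i$ is the $\langle0|\cdots|0\rangle$ element of the ordered product, with a projector on the pair between the caps.

A cap of one step with $f=\pi/2$ gives the usual rectangular loop, up to a sign. We allow extended caps because a transverse link needs renormalization as $a\to0$. In an extended cap this factor can be absorbed into $f$ while every step remains unitary.

Let $G(t,L)=\langle D_1D_2\rangle$ at fixed $\eta$. It has the form of \eq{mono}, with unit vectors at both ends and $\|M_p\|\le1$. All the steps are gauge covariant. Between the caps, the evolving state therefore lies in the sector with four static charges at the current positions of the lines. Let $E(\xi)\ge0$ be the lowest energy of this sector when the dipoles are a distance $\xi$ apart along $x^1$. On this sector $\|e^{-\tau H}\|=e^{-E(\xi)\re\tau}$. Since $\xi$ changes by $2a$ at each step,
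\beq\label{stat}
|G(t,L)|\le\exp\Big(-\re\tau\sum_{|p|<n}E(2ap)\Big)\,,\qquad\re t\ge0\,.
\eeq
A bar will denote the same quantities with the quark and antiquark of $D_2$ exchanged. We write $V_i$ for the lowest static energy of the single dipole $D_i$, and $V=V_1+V_2$.

We now take the longitudinal continuum limit.

\medskip\noindent{\bf (A1)} As the volume grows and $a\to0$ at fixed $a_\bot$, with suitably tuned bare parameters, the averages of one and two dipoles converge for real directions and lengths. The limits are invariant under translations, rotations and reflections of the $(x^4,x^1)$ plane. The static energies converge locally uniformly.
\medskip

This is the usual expectation for a transverse lattice, \cite{BP}. The limit is a set of coupled two-dimensional gauge theories, in which longitudinal lines have no perimeter divergence. We do not prove (A1).

By \eq{stat} and (V), the limit $G(t,L)$ is holomorphic in $t\in\Pi$ for every real $L>0$, and
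\beq\label{dir}
|G(t,L)|\le\exp\Big(-\frac{\re t}{2L}\int_{-2L}^{2L}d\xi\,E(\xi)\Big)\le1\,.
\eeq
Its boundary value at imaginary $t$ is the weak limit of the real-time lattice correlators. We call it $G_M$.

The reflection $x^4\leftrightarrow x^1$ exchanges $t$ and $L$ in \eq{path} and reverses the direction of the second dipole. This gives the crossing relation of \cite{Cross} in the form
\beq\label{crossing}
G(t,L)=\bar G(L,t)\,.
\eeq
Thus $G$ is also holomorphic and bounded by one in $L\in\Pi$ for every real $t>0$. A similar comparison of the two quantizations of a rectangular defect is used in \cite{LMW} to bound cusp dimensions.

We now use the cross theorem for separately holomorphic functions, \cite{JP}. In our case it states that a bounded function on $(\Pi\times\mathbb R_+)\cup(\mathbb R_+\times\Pi)$, holomorphic in each variable when the other is real, extends holomorphically and with the same supremum to
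\beq\label{dom}
{\cal D}=\{\,|\arg t|+|\arg L|<\pi/2\,\}\,.
\eeq
Therefore $G$ is holomorphic in ${\cal D}$ and $|G|\le1$ there. In the variables $(tL,\,t/L)$ this domain is the product $\Pi\times\Pi$. It is the domain found formally in \cite{GM}, and we now have a bound on it.

\section{The correlators without infrared cutoff}

The bound $|G|\le1$ is not sufficient for $T\to\infty$, because the normalized correlator is of the size of $e^{2VT}G$. At fixed real $T$ the estimate for this product grows exponentially with $T$. The main step of our argument is to let the length depend on the angle:
\beq\label{curve}
T=\lambda w\,,\qquad w=\frac1{\sin\theta}=\frac12\Big(u+\frac1u\Big)\,,\qquad\text{i.e.}\qquad
t=\frac{\lambda}{2\sin\phi}\,,\quad L=\frac{\lambda}{2\cos\phi}\,,
\eeq
where the cutoff $\lambda>0$ is real. On this curve $tL=\lambda^2w/2$ and $t/L=u$. Both have positive real part for $\theta\in\Sigma$, so the whole curve lies in ${\cal D}$. On both edges of $\Sigma$ the length $T$ is imaginary, so that $e^{2VT}$ is a pure phase there.

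Put $\eta=\ell/\lambda$, so that the caps have length $\ell w$, and let $G_\lambda(\theta)$ be the restriction of $G$ to the curve. It is holomorphic and bounded by one in $\Sigma$. Define
\beq\label{mass}
\mu_\lambda=\frac12\int_{-\lambda}^{\lambda}d\xi\,E(\xi)=\lambda V+\frac{I_\lambda}2\,,\qquad
I_\lambda=\int_{-\lambda}^{\lambda}d\xi\,\big(E(\xi)-V\big)\,,
\eeq
and likewise $\bar\mu_\lambda$ and $\bar I_\lambda$. For real $\theta$ we have $2L\ge\lambda$ and $2t\ge\lambda$. As $E,\bar E\ge0$, \eq{dir} and \eq{crossing} give
\beq\label{real}
|G_\lambda|\le e^{-\mu_\lambda u}\,,\qquad|G_\lambda|\le e^{-\bar\mu_\lambda/u}\,,\qquad0<u<\infty\,.
\eeq

These two estimates can be extended to complex $u$ and multiplied together. Let $\psi$ be holomorphic in $\Pi$ with $|\psi|\le1$, and suppose that $e^{\mu u}\psi$ is bounded on the positive axis for some $\mu\ge0$. The product grows at most exponentially, and its modulus has upper limit at most one at each point of the imaginary axis. By the Phragm\'en-Lindel\"of theorem, \cite{Tit}, it is bounded in each of the two quadrants. The same theorem in the half-plane then gives $|e^{\mu u}\psi|\le1$.

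Apply this first to $\psi=G_\lambda$ with $\mu=\mu_\lambda$. Apply it next to $\psi=e^{\mu_\lambda u}G_\lambda$, as a function of $1/u$, with $\mu=\bar\mu_\lambda$. The required boundedness on the positive axis follows from the first estimate in \eq{real} for $u\ge1$, and from the second for $u\le1$. Since $\lambda V(u+1/u)=2VT$, we obtain
\beq\label{key}
|B_{\lambda,\ell}(\theta)|\le1\quad\text{in }\Sigma\,,\qquad
B_{\lambda,\ell}=e^{2VT}\,G_\lambda\,\exp\Big(\frac12\Big[I_\lambda u+\frac{\bar I_\lambda}{u}\Big]\Big)\,.
\eeq
The bound is uniform in the infrared cutoff and in the rapidity. We have not divided by any loop average, so zeros of these averages play no role in it.

The limit is now needed only at real angles.

\medskip\noindent{\bf (A2)} The integrals $I_\lambda$, $\bar I_\lambda$ have finite limits $I$, $\bar I$. For real $\theta\in(0,\pi)$, at fixed cap length $T_c$ and $T\to\infty$,
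\beq\label{A2}
e^{2VT}\langle D_1\rangle\langle D_2\rangle\to\zeta(T_c)\,,\qquad e^{2VT}\langle D_1D_2\rangle\to\zeta(T_c)\,S(\theta)\,,
\eeq
where $\zeta$ is not identically zero and $S$ does not depend on $T_c$.
\medskip

This says that the ground states dominate and that the usual normalized Euclidean correlator $S(\theta)$ exists. It is real by charge conjugation, and $\bar S(\theta)=S(\pi-\theta)$ by \eq{crossing}.

The overlap factor $\zeta$ is holomorphic and bounded by one in $\Pi$. To see this, rotate a single dipole onto the $x^4$ axis and scale all its time intervals by a common factor. The argument leading to \eq{stat} gives $|\langle D_i\rangle|\le e^{-2V_i\re T}$ when this factor lies in $\Pi$, and (V) applies.

By \eq{key} and (V), the functions $B_{\lambda,\ell}$ converge throughout $\Sigma$ to a holomorphic function $B_\ell$ with $|B_\ell|\le1$. For real $\theta$,
\beq\label{R}
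B_\ell=\zeta(\ell w)\,R\,,\qquad R(\theta)=S(\theta)\exp\Big(\frac12\Big[Iu+\frac{\bar I}{u}\Big]\Big)\,.
\eeq
So $B_\ell/\zeta(\ell w)$ is a meromorphic continuation of $R$, and it is the same for all $\ell$. The zeros of $\zeta$ are isolated, so at any given $\theta$ there is an $\ell$ with $\zeta(\ell w)\ne0$. Hence $R$ and $S$ are holomorphic in $\Sigma$. As a quotient of bounded holomorphic functions, $R$ has boundary values almost everywhere.

Next we identify these boundary values. At $\theta=-i\chi$ the curve reaches
\beq
t=\frac{i\lambda}{2\sinh(\chi/2)}\,,\qquad L=\frac{\lambda}{2\cosh(\chi/2)}\,,
\eeq
which describes time-like lines of proper length $2T_M$, with $T_M=\lambda/\sinh\chi$. A bounded holomorphic function on $\Pi\times\Pi$ has non-tangential limits at almost every point where both variables are imaginary, \cite{Zyg}. The approach along the curve and the approach $\re t\to0$ at fixed $L$ are both non-tangential in $tL$ and in $t/L$. Therefore $G_\lambda(-i\chi)=G_M$ for almost all $\chi$, $\lambda$ and $\ell$.

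The last factor of $B_{\lambda,\ell}$ in \eq{key} is a phase on the boundary, and it converges pointwise. The second part of (V) thus gives
\beq\label{weak}
e^{2iVT_M}\,G_M\;\longrightarrow\;\zeta(i\ell/\sinh\chi)\,S(-i\chi)
\eeq
weakly in $\chi$, as $\lambda\to\infty$ outside a null set of cutoffs. The same argument for $\langle D_1\rangle\langle D_2\rangle$ gives the limit $\zeta(i\ell/\sinh\chi)$, which is nonzero almost everywhere. The ratio of the two limits is the normalized elastic amplitude $S_M(\chi)$. Weak limits are the appropriate ones here, since in real time the excited states of a dipole are removed by oscillations and not by damping. We conclude that
\beq\label{dual}
S_M(\chi)=S(-i\chi)\,,\qquad\bar S_M(\chi)=S(\pi+i\chi)\,.
\eeq

It remains to remove the factor $\zeta$ from the bound. For this we use the standard unitarity condition, which is also used in \cite{GMF}.

\medskip\noindent{\bf (A3)} The elastic amplitudes satisfy $|S_M|\le1$ and $|\bar S_M|\le1$.
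\medskip

Since $R$ is real on the real axis, (A3) gives $|R|\le1$ almost everywhere on both edges of $\Sigma$. To carry this inside we use the canonical factorization, \cite{Dur}. A holomorphic quotient of bounded functions obeys the maximum principle provided that its denominator has no singular inner factor left after cancellations.

Let $\nu$ be the singular measure of that factor for $R$. By \eq{R} we have $\nu\le\nu_\ell$ for every $\ell$, where $\nu_\ell$ is the singular measure of $\zeta(\ell w)$. The map $w(u)$ sends the imaginary axis to itself and has no critical points there. So $\nu_\ell$ is the pull-back by $w$ of the singular measure of $\zeta$, dilated by $\ell$. The average of these dilates over $1<\ell<2$ is absolutely continuous away from $w=0$ and $w=\infty$. Being singular, $\nu$ can therefore only be supported at these points. The corresponding factor of $\zeta(\ell w)$ has the form $\exp(-c_1\ell w-c_2/(\ell w))$. Its two masses tend to zero as $\ell\to0$ and as $\ell\to\infty$ respectively. Hence $\nu=0$, and $|R|\le1$ in $\Sigma$. We have proved the following.

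\medskip\noindent{\bf Result 2.} {\it Under (A1) and (A2), the correlator $S(\theta)$ of two infinite dipoles is holomorphic in $\Sigma$. Its boundary values are the direct and crossed Minkowski amplitudes, in the sense of \eq{weak} and \eq{dual}. If (A3) holds as well, then $|R|\le1$ in $\Sigma$, which is \eq{Main}.}
\medskip

The bound contains no self-energies, overlap factors or cutoffs. If $S$, $I$ and $\bar I$ converge at real angles as $a_\bot\to0$, then by (V) the continuation and the bound hold in that limit too. In the next section we take this limit, so that $b$ is continuous.

\section{The amplitude at high energy}

We first show that \eq{Main} can be an equality. In the free Maxwell theory, $-\ln S$ is the photon propagator summed over pairs of charges and integrated along the two directions. The scalar product of the directions gives $\cos\theta$, and the change of variables to $(x^4,\xi)$ gives $1/\sin\theta$. The $x^4$ integral of the propagator is the Coulomb potential. This reproduces the known result, \cite{Megg}, in the form
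\beq
S=e^{-I\cot\theta}\,,\qquad\bar I=-I\,.
\eeq
Since $2\cot\theta=u-1/u$, we have $R\equiv1$, and the bound is attained at every point of $\Sigma$.

The instanton contribution, whose study was proposed in \cite{Bond}, gives a second illustration. Let $1-f_i$ be the value of the infinite loop $i$ in the field of one instanton. To first order in the density $n_0$, one has $S-1=n_0\int d^4x\,f_1f_2=K/\sin\theta$, see \cite{Inst}. The first order energy shift of two static singlets is $-n_0\int d^3x\,f_1f_2$, and its integral over $\xi$ is $-K$. The one-instanton term is thus the exponent of \eq{Main} evaluated with this potential. Mixing with other color states can only lower $I$ and $\bar I$, in agreement with the inequality.

We return to the general case. On the physical edge $R=S_Me^{i\delta}$, and we define
\beq
\delta(\chi)=\frac12\Big(I\coth\frac\chi2-\bar I\tanh\frac\chi2\Big)\,,\qquad h(\chi)=1-\re\big(S_Me^{i\delta}\big)\ge0\,.
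\eeq
The function $\bar h$ is defined with barred and unbarred quantities exchanged. Now $1-\re R$ is a bounded harmonic function, even in $\chi$. The Poisson formula for the strip gives, for real $\theta$,
\beq\label{disp}
1-R(\theta)=\frac{\sin\theta}{\pi}\int_0^\infty d\chi\,\Big(\frac{h(\chi)}{\cosh\chi-\cos\theta}+\frac{\bar h(\chi)}{\cosh\chi+\cos\theta}\Big)\,.
\eeq
This is a dispersion relation at fixed impact parameter, with positive densities and no subtractions. Its left side contains only Euclidean quantities. At $\theta=\pi/2$ it implies, for $Y\ge1$,
\beq\label{window}
\int_{Y-1}^{Y}d\chi\,h(\chi)\le\pi\,\varepsilon(b)\cosh Y\,,\qquad\varepsilon(b)=1-S(\pi/2)\,e^{(I+\bar I)/2}\,.
\eeq
One correlator of perpendicular lines and two static potentials therefore bound the amplitude at all energies.

In particular, suppose that $h=\gamma h_1+o(\gamma)$ and $\varepsilon=O(\gamma)$ for some small parameter $\gamma$, such as $1/N^2$. By \eq{disp} and Fatou's lemma, $h_1/\cosh\chi$ is integrable. A single Pomeron term $h_1\propto s^{\,j_0-1}$ must then have $j_0<2$. This use of a bounded function on a strip parallels the bound on chaos of \cite{MSS}.

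Now let the Euclidean data decay exponentially, as expected in a theory with mass gap $m$:
\beq\label{gap}
|S(\pi/2)-1|+|I|+|\bar I|\le C\,e^{-mb}\qquad\text{for }b\ge b_0\,.
\eeq
Then $\varepsilon$, and $\delta$ for $\chi\ge1$, are $O(e^{-mb})$. We also have $1-\re S_M\le h+|\delta|$. For $Y\ge2$ and $b\ge b_0$, \eq{window} gives
\beq
\int_{Y-1}^{Y}d\chi\,(1-\re S_M)\le C_1\,e^{Y-mb}\,,
\eeq
where $C_1$ depends only on $C$. We use this estimate for $b>Y/m$, and $1-\re S_M\le2$ for $b<Y/m$. For the total cross section $\sigma_{tot}=2\int d^2b\,(1-\re S_M)$ we find
\beq\label{Froi}
\int_{Y-1}^{Y}d\chi\,\sigma_{tot}(\chi)\le\frac{4\pi}{m^2}\Big(Y^2+C_1(Y+1)\Big)\,,\qquad Y\ge\max(2,mb_0)\,.
\eeq
This has the form of the energy averaged Froissart bound known for particle amplitudes, \cite{Froi}. For Wilson loops it is obtained here without the term by term continuation assumed in \cite{GMF}, and without a hypothesis of polynomial boundedness. Both of its constants are Euclidean.

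Finally, we bound the error of the numerical continuation proposed in \cite{Bond}. Let $\tilde R$ be a fit which is holomorphic and bounded by one in $\Sigma$, and let $|R-\tilde R|\le\epsilon$ for $0<\theta<\pi$. In a quadrant of the $u$ plane, the harmonic measure of the positive axis is $\omega=1-\frac2\pi|\arg u|$. The maximum principle for $\ln|R-\tilde R|$, together with \eq{u}, gives
\beq\label{err}
|R-\tilde R|(\theta_1-i\chi)\le2\Big(\frac\epsilon2\Big)^{\omega}\,,\qquad\omega=\frac2\pi\arctan\frac{\sin\theta_1}{\sinh|\chi|}\,.
\eeq
For small $\theta_1$, the value $R(\theta_1-i\chi)$ is the Poisson average of the Minkowski boundary value over a rapidity interval of width about $\theta_1$. The same estimate holds, with no assumptions, for the lattice functional $F$ divided by the right side of \eq{Fbound}.

\section{Conclusion}

We have settled the existence and the reverse continuation of the Euclidean Lipatov action on a lattice, and have extended the continuation to infinitely long colorless sources under stated assumptions. There are two applications.

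The first is numerical. \eq{Zlat} defines the Reggeon functional in one positive gluon ensemble for all angles. Its continuation is the unitary real-time functional, and \eq{err} controls the error. Since $\omega$ falls as $1/s$, this estimate stays useful up to energies of order $\ln(1/\epsilon)$. The inequalities \eq{Main} at real $\theta$ and \eq{window} need no numerical continuation at all.

The second is analytical. The Pomeron correlator is an explicit static factor times a function bounded by one in the whole strip. This restricts every model of unitarity corrections and every fit in the angle, and it leads to the dispersion relation \eq{disp} and the Froissart bound \eq{Froi}.

We have not proved (A1)--(A3) or the decay \eq{gap}; the Euclidean ones among these belong to the open problem of constructing Yang-Mills theory with a mass gap. As in \cite{Bond}, dynamical quarks are not included. For colored Reggeon correlators our result keeps the finite box as an infrared regulator, and the removal of this regulator remains to be studied.

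\end{document}
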